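# Exact shuffles by lazy swaps: optimal k-wise shuffles and a subquadratic perfect shuffle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Janzer, Johnson and Leader showed that $O(n\log^2 n)$ independent lazy swaps can make the image of every pair from an $n$-element set exactly uniform. We show that $O_k(n\log n)$ swaps can do this for every $k$-tuple. This order is optimal for each fixed $k$, and answers two of their questions. We also show that an exactly uniform permutation can be generated by $O(n^2/(\log n)^{\log_2(3/2)})$ lazy swaps. This proves the conjecture of Groenland, Johnston, Radcliffe and Scott that $o(n^2)$ swaps suffice.

## 1. Introduction

Each of $n$ positions holds a distinct card. The *lazy swap* $(x,y,p)$ exchanges the cards at positions $x$ and $y$ with probability $p\in[0,1]$. A *network* is a fixed sequence of independent lazy swaps, and its *length* is the number of swaps. Following [JJL], we consider the minimum length of a network for three tasks.

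- $U(n)$: the resulting permutation is uniform.
- $U_k(n)$: the image of $(1,\dots,k)$ is uniform among ordered $k$-tuples of distinct positions.
- $U_k^{\rm all}(n)$: the image of *every* ordered $k$-tuple of distinct positions is uniform.

### Previous results

Janzer, Johnson and Leader [JJL] proved that $U_2(n)=2n-3$, that
$$\tfrac12 n\log_2 n\le U_1^{\rm all}(n)\le \tfrac12 n\log_2 n+2n, \tag{1}$$
and that $U_2^{\rm all}(n)=O(n\log^2 n)$. They asked whether $U_2^{\rm all}(n)=\Theta(n\log n)$, and whether $U_k^{\rm all}(n)=O(n^{1+\varepsilon})$ for all fixed $k$ and $\varepsilon>0$. To our knowledge, no subquadratic bound was known for any $k\ge3$.

The problem of determining $U(n)$ is due to Fitzsimons [F] and Angel and Holroyd [AH], and the basic bounds are $\log_2 n!\le U(n)\le\binom n2$. The best previous upper bounds are those of Groenland, Johnston, Radcliffe and Scott [GJRS]:
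$$U(n)\le \tfrac23\tbinom n2+O(n\log n),\qquad U_t(n)\le\lceil 2t/3\rceil n+O_t(\log n).$$
They conjectured that $U(n)=o(n^2)$.

*Approximate* uniformity needs only $O(n\log n)$ swaps. This is due to Czumaj [C]; see Anari [An] and Mironov [M] for recent refinements. Those results do not give exact uniformity.

### New results

**Theorem 1.** For every fixed $k\ge1$,
$$U_k^{\rm all}(n)=\Theta_k(n\log n).$$

**Theorem 2.** Let $\gamma=\log_2(3/2)=0.5849\ldots$. Then
$$U(n)=O\!\left(\frac{n^2}{(\log n)^{\gamma}}\right).$$
More generally, $U_t(n)=O\big(tn/(\log t)^\gamma\big)$ uniformly for $2\le t\le n$.

Theorem 1 answers both questions from [JJL] above, and Theorem 2 proves the conjecture from [GJRS]. We do not optimise the constant in Theorem 1, and the true order of $U(n)$ remains open.

Besides (1), we use the following result of Kuperberg, Lovett and Peled. It is needed only for Theorem 1.

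**Theorem [KLP].** There is an absolute constant $c$ such that, for all $1\le k\le m$, there is a nonempty set $T\subseteq S_m$ with $|T|\le(cm)^{ck}$ and the following property. A uniformly random element of $T$ maps each ordered $k$-tuple of distinct points to a uniformly random such tuple.

## 2. Preliminaries

To *shuffle* a set of positions is to apply a network that permutes them uniformly. A *$t$-sample* from a set is a uniformly random ordered $t$-tuple of distinct elements. A *$t$-sampler* is a network after which $t$ designated output positions hold a $t$-sample from all the cards.

Reversing a network inverts its permutation. So a shortest $t$-sampler on $n$ positions has length $U_t(n)$, whichever outputs are designated. The swaps $(1,j,1/j)$ for $j=2,\dots,n$ form a 1-sampler. Repeating this on the remaining positions gives $U_t(n)\le tn$ and $U(n)\le\binom n2$.

A probability generating polynomial of degree $d$ with only real zeros factors as $\prod_{i=1}^d(1-p_i+p_iz)$ with $p_i\in[0,1]$. It is therefore the generating function of the number of exchanges made by $d$ suitable lazy swaps.

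The next lemma is essentially the divide-and-conquer construction of [AH], which uses a result of Hui and Park [HP]. We include a proof.

**Lemma 3.**

(a) *(Merging.)* Suppose positions $x_1,\dots,x_t$ and $y_1,\dots,y_t$ hold independent $t$-samples from disjoint sets of sizes $a,b\ge t$. There is a network on these $2t$ positions, of length at most $t+U(t)$ and depending only on $a,b,t$, that leaves a $t$-sample from the union at $x_1,\dots,x_t$.

(b) Let $A,B$ be disjoint sets of positions of sizes $a\ge b\ge1$. There is a network $M_0$ of length $b$ such that the following procedure shuffles $A\cup B$: shuffle $A$ and $B$, apply $M_0$, and shuffle $A$ and $B$ again.

*Proof.* For $1\le t\le a$, put $h(z)=\sum_s\binom a{t-s}\binom bs z^s$. This is the coefficient of $w^{a+b-t}$ in $(w+1)^a(w+z)^b$. If $z$ is not real, the segment from $-1$ to $-z$ avoids $0$. By the Gauss–Lucas theorem, the $(a+b-t)$th derivative in $w$ is then nonzero at $0$. Thus $h$ has only real zeros.

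For (a), apply swaps $(x_i,y_i,p_i)$ whose number of exchanges has generating function $h(z)/h(1)$. Given $s$ exchanges, the positions $x_i$ hold a uniform $(t-s)$-subset of the first set and an independent uniform $s$-subset of the second. Hence they hold a uniform $t$-subset of the union. Now shuffle them.

For (b), take $t=a$. Let $M_0$ consist of $b$ disjoint swaps between $A$ and $B$ whose number of exchanges has generating function $h(z)/h(1)$. The law of the resulting permutation is invariant under left and right multiplication by $\mathrm{Sym}(A)\times\mathrm{Sym}(B)$. A double coset of this subgroup is determined by the number of cards moved from $B$ to $A$, and that number has the same law as for a uniform permutation. ∎

Split $n\ge t$ positions into $\lfloor n/t\rfloor$ blocks, all of size $t$ except one whose size lies in $[t,2t)$. Shuffling each block and merging successively gives
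$$U_t(n)\le \frac nt\big(2U(t)+t\big)+\max_{t\le s<2t}U(s). \tag{2}$$

## 3. Proof of Theorem 1

The lower bound follows from (1), as does the case $k=1$. Fix $k\ge2$ and assume inductively that $U_{k-1}^{\rm all}(n)=O_k(n\log n)$. By convention, $U_j^{\rm all}(n)=U(n)$ when $j>n$.

We first build a short network whose action on $k$-tuples has rank bounded in terms of $k$ alone. We then remove the remaining error one dimension at a time.

### 3.1 Operators

For a finite set $X$, let $F(X)$ be the real vector space with orthonormal basis $X^k$. Tuples may have repeated entries. Permutations of $X$ act on $F(X)$, and the *operator* of a network is the expectation of this action. We use the same letter for a network and its operator. Concatenating networks multiplies their operators, and reversing a network transposes its operator.

Let $J$ be the operator of a uniform permutation. It is the orthogonal projection onto the $\mathrm{Sym}(X)$-invariant vectors. Its rank is at most $b_k$, the number of set partitions of $[k]$. Every network $A$ satisfies $AJ=JA=J$.

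Call a network *$j$-exact* if every $j$-tuple has the same image distribution as under a uniform permutation. The minimum length of such a network is $U_j^{\rm all}(|X|)$. The property is preserved by reversal, and by concatenation with any network. A network is $k$-exact precisely when its operator is $J$.

Let $V\subseteq F(X)$ consist of the vectors that are supported on tuples with distinct entries and have coordinate sum zero. Then $JV=0$. If $A$ is $(k-1)$-exact and $\Delta=A-J$, then
$$\operatorname{im}\Delta\subseteq V,\qquad \operatorname{im}\Delta^{\mathsf T}\subseteq V. \tag{3}$$
Indeed, $\Delta$ kills every tuple with a repeated entry. It sends any other tuple to a difference of two probability vectors supported on tuples with distinct entries. The same applies to the reversed network.

Now split $[m]\times[q]$ into *blocks* $[m]\times\{i\}$, and identify $F([m]\times[q])$ with $F([m])\otimes F([q])$. Let $e_i\in F([q])$ be the constant tuple $(i,\dots,i)$, and let $E_i=e_ie_i^{\mathsf T}$. Let $P$ be the operator that shuffles all blocks independently.

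If we run a $(k-1)$-exact network $A_i=J+\Delta_i$ on block $i$ for each $i$, the resulting operator is
$$P+\sum_{i=1}^q\Delta_i\otimes E_i. \tag{4}$$
To see this, note that a tuple meeting several blocks has at most $k-1$ entries in each, so it moves exactly as under $P$. A tuple inside block $i$ is moved by $A_i$ instead of $J$.

### 3.2 Cancelling errors between blocks

We want the errors $\Delta_i$ in (4) to sum to zero. The next lemma allows this for any large $q$. Its use of a path to obtain equal weights is in the spirit of the averaging sets of Seymour and Zaslavsky [SZ].

**Lemma 4.** There is an integer $d=d(k)\ge2$ such that, for all $m\ge k$ and $q\ge m^{d-1}$, there are networks $B_1,\dots,B_q$ on $[m]$, each of length at most $m$, with $\frac1q\sum_iB_i=J$.

*Proof.* Take $T$ from the theorem of [KLP]. The average of the operators of its elements is $J$.

Every permutation is a product of at most $m-1$ transpositions. So there is a closed walk $\mathrm{id}=g_0,g_1,\dots,g_L=\mathrm{id}$ in $S_m$, with $1\le L\le2m|T|$, that visits $t^{-1}$ for every $t\in T$. Here each step multiplies on the right by a transposition.

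For each $t\in T$, the closed walk $tg_0,\dots,tg_L$ passes through the identity. Start each of these walks there and concatenate them. We obtain a walk $\sigma_1,\dots,\sigma_H$, with $H=L|T|$, that lists the products $tg_i$ $(t\in T,\ 0\le i<L)$ with multiplicity. Its average operator is $J\cdot\frac1L\sum_{i<L}g_i=J$. Choose $d$ so that $2m(cm)^{2ck}\le m^{d-1}$ for all $m\ge2$. Then $H\le q$.

Let $B_i$ have the law of $\sigma_{\lceil Hu\rceil}$, where $u$ is uniform on $((i-1)/q,\,i/q]$. The average of the $B_i$ is $J$. Since $H\le q$, the index $\lceil Hu\rceil$ takes at most two values, and they are consecutive. Thus $B_i$ is realised by at most one lazy swap followed by a fixed permutation, which needs at most $m-1$ swaps of probability 1. ∎

**Lemma 5.** Let $m,q$ be as in Lemma 4, and let $K$ be a 1-exact network on $[q]$ of length $\kappa$. Let $\widehat K$ run an independent copy of $K$ on each column $\{x\}\times[q]$. Then $\widehat KP\widehat K$ is the operator of a network of length at most
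$$2m\kappa+q\big(U_{k-1}^{\rm all}(m)+m\big).$$

*Proof.* Let $Z$ be a shortest $(k-1)$-exact network on $[m]$. Put $A_i=ZB_i$ and $\Delta_i=A_i-J$. Each $A_i$ is $(k-1)$-exact, and $\sum_i\Delta_i=q(ZJ-J)=0$. Run $\widehat K$, then $A_i$ on block $i$ for every $i$, and then $\widehat K$ again. This network has the stated length.

Let $\Omega$ be the matrix on $F([q])$ with all entries equal to $q^{-k}$. Under $\widehat K$, cards in distinct columns move independently and uniformly within their columns. Hence $\widehat K(v\otimes w)=v\otimes\Omega w$ for all $v\in V$ and $w\in F([q])$. The same holds for $\widehat K^{\mathsf T}$. By (3) and (4), the operator of our network is
$$\widehat KP\widehat K+\sum_i\Delta_i\otimes\Omega E_i\Omega.$$
The matrix $\Omega E_i\Omega$ does not depend on $i$, so the sum vanishes. ∎

### 3.3 A short network of bounded rank

**Lemma 6.** There is $\rho=\rho(k)$ such that, for every $n=m^d$ with $m\ge k$, some $(k-1)$-exact network on $n$ positions has length $O_k(n\log n)$ and an operator of rank at most $\rho$.

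*Proof.* Take the positions to be $[m]^d$, so that operators act on $F([m])^{\otimes d}$. A *line operator in direction $j$* runs independent copies of one network on all lines parallel to the $j$th axis. Let $P_j$ be the line operator that shuffles these lines.

Apply Lemma 5 with the lines in direction $j$ as blocks, so that $q=m^{d-1}$. For $K$, go through the other $d-1$ directions in turn, running a shortest 1-exact network on every line in that direction. This is a 1-exact network on $[m]^{d-1}$.

By (1) and the induction hypothesis, we realise an operator $\widehat K_jP_j\widehat K_j$ with $O_k(n\log n)$ swaps, where $\widehat K_j$ is a product of $d-1$ line operators. Concatenate these networks for $j=1,\dots,d$. The resulting operator $G$ is a product of $d(2d-1)$ line operators, among which are all of $P_1,\dots,P_d$.

We claim that $G$ has bounded rank. For a partition $\mathcal Q$ of $[k]$, let $\Pi_{\mathcal Q}$ be the coordinate projection of $F([m])$ onto the tuples whose pattern of equal entries is $\mathcal Q$.

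Consider a line operator in direction $j$ and a $k$-tuple of points of $[m]^d$. The equality patterns $\mathcal Q_l$ of the tuple in the coordinates $l\ne j$ determine which of its points share a line. The line operator is therefore a sum, over the $b_k^{d-1}$ choices of these patterns, of tensor products
$$\Pi_{\mathcal Q_1}\otimes\dots\otimes\Pi_{\mathcal Q_{j-1}}\otimes L\otimes\Pi_{\mathcal Q_{j+1}}\otimes\dots\otimes\Pi_{\mathcal Q_d}.$$
Here $L$ applies an independent copy of the network to the entries in each class of the common refinement of the $\mathcal Q_l$. In the case of $P_j$, these copies are uniform permutations. The image of $L$ then consists of $S_m$-invariant vectors, so $L$ has rank at most $b_k$.

Expand $G$ using these sums. It is a sum of $O_k(1)$ operators of the form $G_1\otimes\dots\otimes G_d$. Each $G_j$ is a product containing a factor of rank at most $b_k$, contributed by $P_j$. So each summand has rank at most $b_k^d$, which proves the claim.

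Finally, append a shortest $(k-1)$-exact network on all $n$ positions. This does not increase the rank. ∎

### 3.4 From bounded rank to exact uniformity

**Lemma 7.** Suppose a $(k-1)$-exact network $A$ on $[n]$ has length $\ell$ and an operator of rank at most $\rho$. Then
$$U_k^{\rm all}(2n)\le2^{2\rho+1}(2\ell+n).$$

*Proof.* Work on $[n]\times[2]$, and let $P$ shuffle the two blocks independently. Let $Q$ be the orthogonal projection onto
$$W=(V\otimes e_1)\oplus(V\otimes e_2).$$
Both $P$ and $Q$ are orthogonal projections, and $PQ=QP=0$.

Call a network $R$ *split* if $R=PRP+QRQ$, and call $\Theta=QRQ$ its *error*. By (3) and (4), running $A$ on both blocks gives a split network with error $(A-J)\otimes(E_1+E_2)$. This error has rank at most $2\rho$, since $A-J=A(I-J)$.

We show how to lower the rank of a nonzero error $\Theta$. For $\pi\in S_n$ and $p\in[0,1]$, let $M=M(\pi,p)$ consist of the $n$ disjoint lazy swaps
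$$\big((x,1),\,(\pi(x),2),\,p\big),\qquad x\in[n].$$
Its operator is symmetric. It commutes with the subgroup $\Gamma=\{(g,\pi g\pi^{-1}):g\in S_n\}$ of $S_n\times S_n$, since $\Gamma$ permutes the swapped pairs.

Let $P_\Gamma$ be the average of the operators of the elements of $\Gamma$. Then $PP_\Gamma=P$. Also $P_\Gamma Q=0$, because $P_\Gamma(v\otimes e_i)=Jv\otimes e_i$. Therefore
$$PMQ=PP_\Gamma MQ=PMP_\Gamma Q=0,$$
and transposing gives $QMP=0$. It follows that $R^{\mathsf T}MR$ is split, with error $\Theta^{\mathsf T}M\Theta$.

Consider the symmetric bilinear form $\langle u,M(\pi,p)v\rangle$ on $\operatorname{im}\Theta\subseteq W$. At $p=0$ it is positive definite. Fix a nonzero vector $v=v_1\otimes e_1+v_2\otimes e_2$ in $\operatorname{im}\Theta$. Then
$$\langle v,M(\pi,1)v\rangle=2\langle\pi v_1,v_2\rangle.$$
The average of the right side over $\pi$ is $2\langle Jv_1,v_2\rangle=0$. So for some $\pi$ the form is not positive definite at $p=1$.

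The least eigenvalue of the form is continuous in $p$, so it vanishes for some $p\in(0,1]$. For these $\pi$ and $p$, there is a vector $w$ with $\Theta w\ne0$ and $M\Theta w\perp\operatorname{im}\Theta$. Thus the kernel of $\Theta^{\mathsf T}M\Theta$ strictly contains that of $\Theta$, and the rank has dropped.

After at most $2\rho$ such steps we have a network $R$ with $R=PRP$. Lemma 3(b) gives a network $M_0$ of length $n$ with $PM_0P=J$, where $J$ now refers to all $2n$ positions. Then
$$RM_0R=PR(PM_0P)RP=J.$$

We began with length $2\ell$ and made at most $2\rho+1$ steps, counting the last. Each step replaced the length $\lambda$ by $2\lambda+n$, that is, it doubled $\lambda+n$. The bound follows. ∎

### 3.5 All values of $n$

Lemmas 6 and 7 give a constant $C_0=C_0(k)$ such that $U_k^{\rm all}(a)\le C_0a\log a$ whenever $a=2m^d$ with $m\ge k$.

Every sufficiently large $n$ can be written as $n=a+b$, with $a$ of this form and $0\le b\le n/4$. In Lemma 3(b), replacing the four shuffles by $k$-exact networks does not change the action on $k$-tuples. Hence
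$$U_k^{\rm all}(n)\le2U_k^{\rm all}(a)+2U_k^{\rm all}(b)+b,$$
where $U_k^{\rm all}(0)=0$.

Suppose that $U_k^{\rm all}(j)\le Cj\log j$ for $1\le j<n$. Then the right side is at most $(2C_0+C/2)n\log n+n$, which is at most $Cn\log n$ when $C$ is large. Choosing $C=C(k)$ also large enough to cover the finitely many small $n$ completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 2

We draw the cards three at a time. Groenland, Johnston, Radcliffe and Scott [GJRS] observed that once groups of positions have been made interchangeable, only the unordered pattern of group occupancies needs the correct law. They used this with two groups to obtain the factor $2/3$.

We use many groups, and organise the construction so that almost all of its swaps lie inside shuffles of at most $\sqrt n$ cards. The saving of $2/3$ can then be applied recursively.

### 4.1 Drawing three cards

**Lemma 8.** Let $g\ge1$, $m\ge3$ and $e=\min(2,g-1)$. There are probabilities $p_1,\dots,p_e$, depending only on $g$ and $m$, with the following property.

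Let a set $Y$ of cards be partitioned into $g$ parts of size $m$. Choose an $(e+1)$-sample $(C_0,\dots,C_e)$ from the set of parts. Given this choice, let positions $z_1,z_2,z_3$ hold a 3-sample from $C_0$, and let position $y_s$ hold a uniform card from $C_s$ for $1\le s\le e$, all independently.

Then, after the swaps $(z_s,y_s,p_s)$ for $1\le s\le e$ and a shuffle of $\{z_1,z_2,z_3\}$, the positions $z_1,z_2,z_3$ hold a 3-sample from $Y$.

*Proof.* Let $a_j$ be the number of 3-subsets of $Y$ that meet exactly $j+1$ parts:
$$a_0=g\binom m3,\qquad a_1=g(g-1)m\binom m2,\qquad a_2=\binom g3m^3.$$
The polynomial $a_0+a_1z+a_2z^2$ has degree $e$. Its zeros are real, because
$$a_1^2=\tfrac14g^2(g-1)^2m^4(m-1)^2\ \ge\ \tfrac19g^2(g-1)(g-2)m^4(m-1)(m-2)=4a_0a_2.$$
We may therefore choose the $p_s$ so that exactly $j$ exchanges occur with probability $a_j/\binom{gm}3$.

Given $j$ exchanges, the set of cards at $z_1,z_2,z_3$ meets exactly $j+1$ parts. Its law is invariant under all permutations of $Y$ that map parts to parts. These permutations act transitively on the $a_j$ subsets of that type. So the set is a uniform 3-subset of $Y$, and the final shuffle orders it uniformly. ∎

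### 4.2 An array that supplies many triples

Let $r\ge2$ and $N\ge2r$. Arrange $rN$ positions in an array, writing $(j,c)$ for the position in row $j\in[r]$ and column $c\in[N]$. For $1\le i\le r$, put
$$D_i=\{(j,c):j\ge i,\ c\ge i\},\qquad H_i=D_i\setminus D_{i+1},$$
where $D_{r+1}=\emptyset$. The *hooks* $H_1,\dots,H_r$ partition the array. The hook $H_i$ contains the *leg* $\{(j,i):i<j\le r\}$ and the ordered triple of positions
$$Z_i=\big((i,i),(i,i+1),(i,i+2)\big).$$

**Lemma 9.** There is a network on the array, of length at most
$$N\Big(U(r)+2\sum_{j=1}^{r-1}\frac{U(j)}j\Big)+O(rN+r^3), \tag{5}$$
with the following property for every fixed initial arrangement and every $i\in[r]$. Conditional on the final card at each position outside $D_i$, the triple $Z_i$ holds a 3-sample from the set of cards in $D_i$.

*Proof.* The network has three stages.

1. Shuffle every column.
2. In each row $j$, run a $(j+2)$-sampler with outputs $(j,1),\dots,(j,j+2)$.
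3. In each hook $H_i$, first shuffle the leg. Then apply the network of Lemma 8 with $g=r-i+1$, $m=N-i+1$, $(z_1,z_2,z_3)=Z_i$ and $y_s=(i+s,i)$.

These stages are well defined since $N\ge r+2$. The total length is
$$NU(r)+\sum_{j=3}^{r+2}U_j(N)+O(r^3).$$
By (2), $U_j(N)\le2NU(j)/j+N+2j^2$. The three terms with $j\ge r$ are $O(rN)$. This gives (5).

Fix $i$, and let $W$ record the final card at each position outside $D_i$. At the end of Stage 2, let $W_0$ record the contents of rows $1,\dots,i-1$. At the same time, for $j\ge i$, let $X_j$ be the list of the first $i-1$ cards in row $j$, and let $Y_j$ be the set of the other cards in that row. Stage 3 acts within hooks, so the final set of cards in $D_i$ is $Y_i\cup\dots\cup Y_r$.

*Claim A. The law of $(W,Y_i,\dots,Y_r)$ is invariant under permuting $Y_i,\dots,Y_r$.*

After Stage 1, the law of the array is invariant under permuting its rows. Given this array, Stage 2 treats the rows independently, and each $X_j$ is an $(i-1)$-sample from row $j$. So the law of
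$$\big(W_0,(X_i,Y_i),\dots,(X_r,Y_r)\big)$$
is invariant under permuting the pairs.

The variable $W$ is obtained from $W_0,X_i,\dots,X_r$ by running Stage 3 on $H_1,\dots,H_{i-1}$. For each $c<i$, the $c$th entries of all the lists $X_j$ lie in the leg of $H_c$, and that leg is shuffled first. Permuting the lists therefore does not change the conditional law of $W$. This proves Claim A.

*Claim B. Conditional on $(W,Y_i,\dots,Y_r)$, at the end of Stage 2 the triple $Z_i$ holds a 3-sample from $Y_i$, and each position $(j,i)$ with $j>i$ holds a uniform card from $Y_j$, all independently.*

Condition instead on the outcome of Stage 1, on $W_0,X_i,\dots,X_r$, and on the outcomes of the Stage 3 swaps in $H_1,\dots,H_{i-1}$. These data determine $(W,Y_i,\dots,Y_r)$. They reveal only the first $i-1$ outputs of the independent samplers in rows $i,\dots,r$. The next outputs of those samplers have the stated law. This proves Claim B.

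Now condition on $W$ and on the unordered partition $\{Y_i,\dots,Y_r\}$. By Claim A, the parts are assigned to the rows uniformly at random. By Claim B, once the leg of $H_i$ has been shuffled, the hypotheses of Lemma 8 hold. That lemma gives the required conclusion. ∎

### 4.3 The recurrence

Put $\beta(n)=U(n)/n^2$, so that $\beta(n)\le\frac12$.

**Proposition 10.** For $n\ge3$, $r\ge2$ and $N\ge2r$,
$$\beta(n)\le\frac{\beta(r)}3+\frac2{3r^2}\sum_{j=1}^{r-1}j\beta(j)+O\Big(\frac1r+\frac rN+\frac{rN}n\Big),$$
with an absolute implied constant.

*Proof.* We build a network in rounds. At any time, each position is *frozen*, or in the *pool*, or in a *live array*. A live array has an *age* $i\in[r]$ and occupies only its region $D_i$. Initially all positions are in the pool. Each round proceeds as follows.

1. While the pool has at least $rN+3$ positions, remove $rN$ of them, run the network of Lemma 9 on them, and declare them a live array of age 1.
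2. If there is no live array, shuffle the pool and stop.
3. Otherwise, run a 3-sampler on the pool, with some output triple $S$. For each live array in turn, merge its triple $Z_i$ into $S$ by Lemma 3(a), where $i$ is the age of that array.
4. Freeze $S$. Each live array, of age $i$ say, releases its hook $H_i$ to the pool. Its age becomes $i+1$, or it ceases to be live if $i=r$.

The pool has at least three positions in Step 3, because Step 1 leaves at least three and every hook has at least three. All choices of positions can be made in advance, and all set sizes in the merges are deterministic. Each round but the last freezes three positions. So this procedure defines a finite network.

*Correctness.* Consider the start of Step 3 in some round. Each array created so far has its own independent random permutation $\omega$, produced by the network of Lemma 9. Condition on:

- the outcomes of all earlier swaps outside the array networks;
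- for each array, the restriction of $\omega^{-1}$ to the hooks it has already released.

By induction on time, these data determine the initial arrangement of every array and the card at every pool or frozen position. They therefore also determine the set of cards in each live array.

The permutations $\omega$ remain independent under this conditioning, and each is conditioned only on its own released hooks. The region $D_i$ of a live array has not been touched since its array network was run. By Lemma 9, the triples $Z_i$ of the live arrays hold independent 3-samples from the respective sets of cards. The pool sampler supplies a further independent 3-sample.

After the merges, $S$ therefore holds a 3-sample from all unfrozen cards, conditional on the cards frozen earlier. The last round shuffles all remaining cards. Hence the final permutation is uniform.

*Length.* Let $G$ be the total number of arrays. The process stops only when no array is live, so every array takes part in Step 3 at all ages $1,\dots,r$. Summed over these rounds, the number of positions it occupies is
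$$\sum_{i=1}^r|D_i|\ge\tfrac12(N-r)r^2.$$
In Step 3 of round $\tau$, there are $3(\tau-1)$ frozen positions and at least three pool positions. So the live arrays occupy at most $n-3\tau$ positions. Since $\sum_{1\le\tau\le n/3}(n-3\tau)\le n^2/6$, we obtain
$$G\le\frac{n^2}{3(N-r)r^2}.$$

Each array costs at most (5), plus at most $6r$ swaps for its merges. After Step 1 the pool has at most $rN+2$ positions, so the pool samplers and the final shuffle cost $O(nrN)$ in total. Thus
$$\beta(n)\le\frac N{N-r}\cdot\frac1{3r^2}\Big(U(r)+2\sum_{j=1}^{r-1}\frac{U(j)}j\Big)+O\Big(\frac1r+\frac rN+\frac{rN}n\Big).$$
The first bracket is $O(r^2)$, and $N/(N-r)=1+O(r/N)$. The proposition follows. ∎

### 4.4 Solving the recurrence

Let $n$ be large, and put $\ell=\ln n$, $r=\lfloor\sqrt n/\ell\rfloor$ and $N=\lfloor\sqrt n\rfloor$. The error term in Proposition 10 is then $O(1/\ell)$, and the terms with $j\le r/\ell$ contribute $O(1/\ell^2)$. Since $\sum_{j<r}j\le r^2/2$,
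$$\beta(n)\le\frac23\max_{r/\ell<j\le r}\beta(j)+O(1/\ell). \tag{6}$$

For $x\ge2$, let $f(x)$ be the maximum of 1 and the numbers $\beta(j)(\ln j)^\gamma$ for $2\le j\le x$. Every $j$ in the range in (6) satisfies $j\le\sqrt n$ and $\ln j=\ell/2-O(\ln\ell)$. Since $\frac23\cdot2^\gamma=1$, we get
$$\beta(n)\ell^\gamma\le f(\sqrt n)\Big(1+O\Big(\frac{\ln\ell}\ell\Big)\Big)+O(\ell^{\gamma-1})\le f(\sqrt n)\big(1+C\ell^{\gamma-1}\big)$$
for an absolute constant $C$.

Let $x_s=\exp(2^s)$. If $x_s<n\le x_{s+1}$, then $\sqrt n\le x_s$ and $\ell>2^s$. So for all large $s$,
$$f(x_{s+1})\le f(x_s)\big(1+C\,2^{-(1-\gamma)s}\big).$$
As $\gamma<1$, the product of these factors converges. Hence $f$ is bounded, and $U(n)=O(n^2/(\log n)^\gamma)$.

Substituting this bound into (2) gives $U_t(n)=O(tn/(\log t)^\gamma)$ uniformly for $2\le t\le n$. This completes the proof of Theorem 2. ∎
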